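\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Kb}{\bar{K}}
\newcommand{\kb}{\bar{k}}
\newcommand{\Ob}{\bar{\OO}}
\newcommand{\mb}{\bar{\mathfrak{m}}}
\newcommand{\mst}{m_X^{\rm st}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
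\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Sharp degree bounds for the stable minimum of a hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14G20 (Primary), 14L30, 20E42, 11S15 (Secondary)}
\keywords{Hypersurface models, semistable reduction, stability function, wild ramification}

\begin{abstract}
Let $X\subset\PP^n$ be a GIT-semistable hypersurface of degree $d\geq3$ over a complete discretely valued field $K$ of residue characteristic $p>0$. For stable $X$, Stern and Wewers proved that the stability function of $X$ reaches its absolute minimum on the Bruhat--Tits building of some finite extension $L/K$. We show that $[L:K]$ can be taken to be a power of $p$ and at most $d^{n(n+1)/2}$. For every $K$ and every $n$ this is optimal, including the constant $1$, and we find the exact worst case for a set of degrees $d$ of positive lower density. We also show that $L=K$ works for all $X$ if and only if $p>\max(d,(nd+1)/2)$. As an application, a semistable plane curve acquires a semistable plane model over an extension of degree at most $d^5$, which is again asymptotically optimal.
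\end{abstract}

\maketitle

\section{Introduction}

\subsection{The stable minimum of a hypersurface}

Let $K$ be a complete discretely valued field, with valuation $v$, prime element $\pi$ and residue field $k$ of characteristic $p\geq 0$. We normalize $v$ by $v(\pi)=1$, and we allow $k$ to be imperfect. For $p=0$, the only `power of $p$' is understood to be $1$. We fix integers $n\geq1$, $d\geq3$ and put
\[
N:=\frac{n(n+1)}{2}.
\]

Let $X=V_+(F)\subset\PP^n_K$ be a hypersurface of degree $d$ which is semistable in the sense of Geometric Invariant Theory (\cite{MFK}). Stability and semistability are always meant over an algebraic closure. For a finite extension $L/K$, the hypersurface models of $X_L$ correspond to the vertices of the Bruhat--Tits building $\B_L$ of $\PGL_{n+1}(L)$. A model is called \emph{semistable} if its special fiber is.

Building on work of Koll\'ar (\cite{Kollar}), Stern and Wewers (\cite{SW}) attach to $X$ a convex \emph{stability function} $\phi_X:\B_L\to\RR$, compatible with the inclusions between the buildings. We recall it in \S\ref{subsec:conventions}. We call
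\[
\mst:=\inf_{L/K}\ \inf_{b\in\B_L}\phi_X(b)
\]
the \emph{stable minimum}, and we say that $L$ is \emph{sufficient} for $X$ if $\phi_X$ takes the value $\mst$ on $\B_L$. The semistable models are the vertices at which this value is taken. So once a sufficient field is known, it remains to minimize $\phi_X$ on a single building and to enlarge the value group.

For stable $X$ and perfect $k$, the main result of \cite{SW} says that a sufficient extension exists (\cite[Theorem 1.10]{SW}), and $K$ itself is sufficient if $p=0$ (\cite[Theorem 1.7]{SW}). The existence proof rests on the maximum principle, and no bound for $[L:K]$ is given. Let $\delta(X)$ be the least degree of a sufficient extension, and let
\[
\Delta_K(n,d):=\sup_X\,\delta(X),
\]
where $X$ runs over the semistable hypersurfaces of degree $d$ in $\PP^n_K$.

\begin{problem}\label{prob}
How large is $\Delta_K(n,d)$, and when is it equal to $1$?
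\end{problem}

\subsection{The degree of the field extension}

Our main result is the following effective form of the theorem of Stern and Wewers.

\begin{theorem}\label{thm:upper}
Let $X\subset\PP^n_K$ be a semistable hypersurface of degree $d$. There is a separable extension $L/K$, with purely inseparable residue field extension, which is sufficient for $X$ and satisfies
\[
[L:K]\leq d^{\,n(n+1)/2}.
\]
Moreover, $[L:K]=\prod_{0\leq i<j\leq n}q_{ij}$, where $q_{ij}$ is a power of $p$ and $q_{ij}\leq nd/(j-i)$.
\end{theorem}

In particular, $L/K$ is totally ramified if $k$ is perfect. The theorem is sharp over each individual field of positive residue characteristic, for instance over $\QQ_p$.

\begin{theorem}\label{thm:lower}
Assume $p>0$, and let $q\geq4n^2$ be a power of $p$.
\begin{enumerate}[(i)]
\item If $m(q+1)\leq d<(1+\frac1n)mq$ for some integer $m\geq1$, then there is a smooth hypersurface $X\subset\PP^n_K$ of degree $d$ such that $q^N$ divides the degree of every sufficient extension.
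\item We have $\Delta_K(n,d)=q^N$ whenever
\[
q<d<q\cdot\min\big(p^{1/N},\,1+\tfrac1n\big)\qquad\text{or}\qquad (n+1)(q+1)\leq d<\frac{pq}{n}.
\]
\item We have
\[
\limsup_{d\to\infty}\frac{\Delta_K(n,d)}{d^N}=1,\qquad
\liminf_{d\to\infty}\frac{\Delta_K(n,d)}{d^N}>0.
\]
\end{enumerate}
\end{theorem}

Passing from a minimizer to a vertex costs at most a factor $d^n$. This gives an effective semistable reduction theorem.

\begin{corollary}\label{cor:models}
A semistable hypersurface of degree $d$ in $\PP^n_K$ has a semistable model over a separable extension of degree at most $d^{\,n(n+3)/2}$. If $p>0$ and $n\leq2$, this bound cannot be replaced by $c\cdot d^{\,n(n+3)/2}$ with $c<1$, even for smooth $X$ and large $d$.
\end{corollary}

\subsection{When no extension is needed}

The second question in Problem \ref{prob} has a complete answer.

\begin{theorem}\label{thm:threshold}
For given $K$, $n$ and $d$ the following are equivalent.
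\begin{enumerate}[(a)]
\item $K$ is sufficient for every semistable hypersurface of degree $d$ in $\PP^n_K$.
\item $K$ is sufficient for every smooth hypersurface of degree $d$ in $\PP^n_K$.
\item Either $p=0$, or $p>\max\big(d,\frac{nd+1}{2}\big)$.
\end{enumerate}
\end{theorem}

So (c) is the exact range in which the conclusion of \cite[Theorem 1.7]{SW} holds: every rational minimizer on $\B_K$ gives a semistable model as soon as it becomes a vertex. For plane curves the exceptional primes are those with $p\leq d$. For cubic surfaces they are $2$, $3$ and $5$.

Two questions remain open. Outside the ranges of Theorems \ref{thm:lower} (ii) and \ref{thm:threshold} we only bound $\Delta_K(n,d)$ and do not determine it. We also do not know the optimal exponent in Corollary \ref{cor:models} for $n\geq3$.

\subsection{Earlier work and the method of proof}

The closest degree bounds known to us concern the group $\PGL_2$. Rumely (\cite{Rumely}) showed that a rational function of degree $d$ attains its minimal resultant over an extension of degree at most $(d+1)^2$, and Benedetto (\cite{Benedetto}) found the sharp bound in the case of potentially good reduction. Faber (\cite{Faber}), refining a result of Ax (\cite{Ax}), showed that a Galois-invariant disk contains a point generating a separable extension with purely inseparable residue field extension, and applied this to semistable reduction. For $n=1$, Theorem \ref{thm:upper} belongs to this circle of results. Gotou and Okuyama (\cite{GO}) study the minimum locus for general reductive groups, over algebraically closed fields.

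As for Theorem \ref{thm:threshold}, Bejleri, Inchiostro and Satriano (\cite{BIS}) prove in great generality that semistable reduction is possible over a root stack, in mixed characteristic outside an unspecified finite set of primes. The theory of representations of low height (\cite{IMP}, \cite{BDP}) applies to forms of degree $d$ when $p>nd$. We borrow from it Serre's idea of saturation, and gain a factor $2$ from a known Lefschetz property (\cite{RRR}, \cite{Cook}, \cite{LN}).

The proof of Theorem \ref{thm:upper} goes as follows. The minimum locus of $\phi_X$ may be large, and we select a point in it which is extremal with respect to a fixed flag. Extremality has two consequences (\S\ref{sec:bound}). The point is Galois-invariant, and a certain unipotent stabilizer $\Sigma$ in the special fiber is finite. By the computation in \S\ref{sec:cosets}, the point is then defined over a field of degree at most the order of $\Sigma$, which we bound by B\'ezout's theorem. In \S\ref{sec:large} we show that $\Sigma$ is trivial under Condition (c). The examples proving sharpness are in \S\ref{sec:examples}.

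\section{Valuations and triangular coordinates}

\subsection{Definitions and conventions}\label{subsec:conventions}

We extend $v$ to an algebraic closure $\Kb$, with valuation ring $\Ob$, maximal ideal $\mb$ and residue field $\kb$. We choose a homomorphism $\QQ\to\Kb^\times$, $a\mapsto\pi^a$, with $\pi^1=\pi$.

Let $V$ be the $\Kb$-vector space of linear forms in $x=(x_0,\ldots,x_n)$. Bases are written as row vectors. By a \emph{valuation} on $V$ we mean a function
\[
\nu\big(\textstyle\sum_j c_jz_j\big)=\min_j\big(v(c_j)+s_j\big),
\]
where $z$ is a basis of $V$ and $s\in\RR^{n+1}$. The basis $z$ is called \emph{orthogonal} for $\nu$, with weights $s$, and \emph{orthonormal} if $s=0$. We call $\nu$ \emph{rational} if $s\in\QQ^{n+1}$, that is, if it has an orthonormal basis. The building $\B_L$ consists of the classes $[\nu]$, modulo additive constants, of the valuations with an orthogonal basis defined over $L$.

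We use the following standard facts, for $L/K$ finite (\cite[\S 3]{Parreau}, \cite[\S 3, \S 4.1]{SW}). Any two points of $\B_L$ have a common orthogonal basis over $L$. Every ultrametric norm on a finite-dimensional $L$-vector space has an orthogonal basis, which may be chosen adapted to a given flag. Finally, $\nu$ extends to the symmetric and exterior powers of $V$ in such a way that the monomials in any orthogonal basis are orthogonal, with the sums of the weights as values.

The stability function is
\[
\phi_X(\nu):=\frac{d}{n+1}\,\nu(x_0\wedge\cdots\wedge x_n)-\nu(F).
\]
It depends only on $[\nu]$.

\subsection{Reduction}

Let $\nu$ be rational, with orthonormal basis $z$. The \emph{reduction} $\bar F\in\kb[z]$ of $F$ at $\nu$ is obtained by writing $\pi^{-\nu(F)}F$ in the basis $z$ and reducing modulo $\mb$. We write $\supp\bar F$ for the set of its exponents. The next lemma is essentially \cite[Proposition 1.5 (iii)]{SW}.

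\begin{lemma}\label{lem:reduction}
We have $\phi_X(\nu)=\mst$ if and only if $\bar F$ is semistable. If $\bar F$ is stable, then $[\nu]$ is the only point of $\bigcup_L\B_L$ where $\phi_X$ takes the value $\mst$.
\end{lemma}

\begin{proof}
If $z$ is orthogonal for $\nu'$, with weights $s$ of sum zero, then
\begin{equation}\label{eq:slope}
\phi_X(\nu')-\phi_X(\nu)\geq-\min_{I\in\supp\bar F}\gen{I,s},
\end{equation}
with equality for $s$ close to $0$. Every class $[\nu']$ arises in this way from some orthonormal basis of $\nu$, and every basis over $\kb$ lifts to an orthonormal basis. Now apply the Hilbert--Mumford criterion over $\kb$.
\end{proof}

\subsection{Triangular coordinates}\label{subsec:triangular}

Let $U\subset\GL_{n+1}$ be the group of upper triangular unipotent matrices. It is an affine space of dimension $N$ with coordinates $u_{ij}$, $i<j$. For $w\in\QQ^{n+1}$ we put
\[
D_w:=\diag(\pi^{w_0},\ldots,\pi^{w_n}),\qquad U_w:=D_w^{-1}\,U(\Ob)\,D_w.
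\]
For $u\in U(\Kb)$, let $\nu_{u,w}$ be the valuation with the orthonormal basis $z$ given by $x=zD_wu$. Then
\begin{equation}\label{eq:wedge}
\nu_{u,w}(x_0\wedge\cdots\wedge x_j)=w_0+\ldots+w_j.
\end{equation}
So the valuation determines $w$, and it determines $u$ up to left multiplication by $U_w$.

Using orthogonal bases adapted to the flag $\gen{x_0}\subset\gen{x_0,x_1}\subset\cdots$, we see that every rational valuation is of the form $\nu_{u,w}$. Its class lies in $\B_L$ if and only if $U_wu$ meets $U(L)$. It is then a vertex if and only if all $w_i-w_j$ lie in $v(L^\times)$.

For a form $G\in K[x]$ we write $G(yu)=\sum_Ia_{G,I}(u)\,y^I$. The $a_{G,I}\in K[U]$ are polynomials of degree at most $\deg G$, and
\begin{equation}\label{eq:nuG}
\nu_{u,w}(G)=\min_I\big(v(a_{G,I}(u))+\gen{I,w}\big).
\end{equation}

Call a subset of $\QQ^r$ \emph{polyhedral} if it is a finite union of sets, each defined by finitely many weak affine inequalities with rational coefficients. Linear images of polyhedral sets are polyhedral. A rational linear function which is bounded below on a nonempty polyhedral set attains its minimum there.

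\begin{lemma}\label{lem:polyhedral}
\begin{enumerate}[(i)]
\item Let $G_1,\ldots,G_r$ be forms. The set of $(w,t)\in\QQ^{n+1}\times\QQ^r$ for which some $u\in U(\Kb)$ satisfies $\nu_{u,w}(G_l)\geq t_l$ for all $l$ is polyhedral.
\item If $X$ is semistable, then $\mst=\phi_X(\nu)$ for some rational valuation $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $u_{ij}$ and the $a_{G_l,I}$ define a closed embedding of $U$ into an affine space. Prescribing which coordinates vanish, we decompose $U$ into finitely many closed subvarieties of tori. The coordinatewise valuations of the $\Kb$-points of a closed subvariety of a torus form a polyhedral set (\cite[Theorems 3.2.3 and 3.3.5]{MS}). So (i) follows from \eqref{eq:nuG} by projection.

For (ii), choose a homogeneous $\SL_{n+1}$-invariant $\Psi$ of positive degree, with coefficients in $\Ob$, such that $\Psi(F)\neq0$. If $\sum w_j=0$, then $\det(D_wu)=1$, and hence $\deg\Psi\cdot\nu_{u,w}(F)\leq v(\Psi(F))$. So $\phi_X$ is bounded below on the rational valuations, and by (i) it attains a minimum on them. They are dense in every apartment, so this minimum is $\mst$.
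\end{proof}

\section{Points on an invariant coset}\label{sec:cosets}

\subsection{The statement}

In this section we fix a coset $S=U_wu_0\subset U(\Kb)$ which is stable under $\Aut(\Kb/K)$. We write $D=D_w$ and parametrize $S$ by $\xi\mapsto D^{-1}\xi Du_0$, with $\xi\in U(\Ob)$. For $f\in K[U]$ we set
\[
f^*(\xi):=f(D^{-1}\xi Du_0)\in\Kb[\xi].
\]
The substitution is affine-linear, so $\deg f^*=\deg f$. Let $v(f^*)$ be the least valuation of a coefficient of $f^*$. For $a\in\QQ$ we define the $k$-vector space
\[
R_a:=\big\{\pi^{-a}f^*\bmod\mb\ \big|\ f\in K[U],\ v(f^*)\geq a\big\}\subset\kb[\xi].
\]
Then $R_{a+1}=R_a$ and $R_aR_b\subset R_{a+b}$.

We use a single letter $s$ for an index $(i,j)$ with $i<j$. We give $\xi_{ij}$ the \emph{height} $j-i$, and write $\hgt$ for the resulting weighted degree of a polynomial. Monomials are ordered first by height and then lexicographically, the variables of larger height being the more significant ones. This is a monomial order, and
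\begin{equation}\label{eq:order}
\xi_{il}\,\xi_{lj}\prec\xi_{ij}\qquad(i<l<j).
\end{equation}

\begin{proposition}\label{prop:coset}
There are powers $q_s$ of $p$ and polynomials $g_s\in\kb[\xi]$ with leading term $\xi_s^{q_s}$ such that the following holds.
\begin{enumerate}[(i)]
\item Every $g\in\bigcup_aR_a$ is a polynomial over $\kb$ in those $g_s$ for which $q_s\hgt(\xi_s)\leq\hgt(g)$.
\item The coset $S$ meets $U(L)$ for a separable extension $L/K$ of degree $\prod_sq_s$ with purely inseparable residue field extension.
\end{enumerate}
\end{proposition}

Polynomials with pairwise coprime leading monomials form a Gr\"obner basis. So for polynomials $g_s$ with these leading terms, and any constants $c_s\in\kb$, we have
\begin{equation}\label{eq:length}
\dim_{\kb}\ \kb[\xi]/(g_s-c_s)_s=\prod_sq_s.
\end{equation}

\subsection{Constants and leading monomials}

Let $k_a:=R_a\cap\kb$ and $\Gamma:=\{a\in\QQ\mid k_a\neq0\}$. As a $k$-subalgebra of $\kb$, the ring $k_0$ is a field. If $0\neq c\in k_a$ and $ra\in\ZZ$ with $r\geq1$, then $c^r\in k_0$, so $c^{-1}=c^{r-1}c^{-r}\in k_{-a}$. Hence $\Gamma$ is a group containing $\ZZ$, and $\dim_{k_0}k_a=1$ for $a\in\Gamma$. We set
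\[
\delta_S:=\sum_{a\in\QQ/\ZZ}\dim_kk_a=[k_0:k]\,(\Gamma:\ZZ).
\]

\begin{lemma}\label{lem:constants}
The extension $k_0/k$ is purely inseparable. If $S$ meets $U(L)$, then $\Gamma\subset v(L^\times)$ and $k_0$ lies in the residue field of $L$. In particular, $\delta_S\leq[L:K]$, and $\delta_S$ is finite.
\end{lemma}

\begin{proof}
Let $0\neq c\in k_a$ come from $f\in K[U]$. For every $u\in S$, the element $\pi^{-a}f(u)$ is a unit with residue $c$. This gives the two inclusions. If $a=0$ and $\sigma\in\Aut(\Kb/K)$, then $\sigma(f(u))=f(\sigma u)$ also has residue $c$. Since $\Aut(\Kb/K)\to\Aut(\kb/k)$ is surjective, $c$ is purely inseparable over $k$.
\end{proof}

Let $E\subset\NN_0^N$ be the set of leading exponents of the nonzero elements of $\bigcup_aR_a$. It is a monoid. For $\alpha\in\NN_0^N$ we put $\lambda(\alpha):=\sum_{i<j}\alpha_{ij}(w_j-w_i)$.

\begin{lemma}\label{lem:leading}
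\begin{enumerate}[(i)]
\item If $g\in R_a$ has leading term $c\,\xi^\alpha$, then $c\in k_{a-\lambda(\alpha)}$.
\item We have $E=\prod_sq_s\NN_0$, where the $q_s$ are powers of $p$ with $\prod_sq_s\leq\delta_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta$ be a second generic element of $U$, and define operators $\partial_\beta$ by
\[
g(\eta\xi)=\sum_\beta\eta^\beta\,(\partial_\beta g)(\xi),
\]
where $\eta\xi$ is the matrix product. For $f\in K[U]$ we can write $f(hu)=\sum_\beta h^\beta f_\beta(u)$ with $f_\beta\in K[U]$. Substituting $h=D^{-1}\eta D$ gives $f^*(\eta\xi)=\sum_\beta\pi^{\lambda(\beta)}\eta^\beta f_\beta^*(\xi)$. It follows that
\[
\partial_\beta R_a\subset R_{a-\lambda(\beta)}.
\]
Now let $g$ have leading term $c\,\xi^\alpha$. We have $(\eta\xi)_{ij}=\eta_{ij}+\xi_{ij}+\sum_{i<l<j}\eta_{il}\xi_{lj}$. By \eqref{eq:order}, $g(\eta\xi)$ is the sum of $c\prod_s(\eta_s+\xi_s)^{\alpha_s}$ and of multiples of monomials $\eta^\beta\xi^\gamma$ with $\xi^{\beta+\gamma}\prec\xi^\alpha$. Therefore $\partial_\alpha g=c$, which proves (i).

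The same expansion shows that $\partial_{\alpha-\beta}g$ has leading monomial $\xi^\beta$ whenever $\prod_s\binom{\alpha_s}{\beta_s}\neq0$ in $k$. So all such $\beta$ lie in $E$. In particular $E$ is stable under the projections to the coordinate axes, and $E=\prod_sE_s$ with submonoids $E_s\subset\NN_0$. If $0\neq b\in E_s$ and $q$ is the largest power of $p$ dividing $b$, then $\binom bq\neq0$ in $k$, so $q\in E_s$. Hence $E_s$ is either $0$ or $q_s\NN_0$ for a power $q_s$ of $p$.

Let $W_M\subset K[U]$ be the space of polynomials of degree at most $M$, and let $R_{a,M}\subset R_a$ consist of the reductions of its elements. The space $W_M$ has an orthogonal $K$-basis for $f\mapsto v(f^*)$. This gives the equality in
\[
\binom{M+N}{N}=\sum_{a\in\QQ/\ZZ}\dim_kR_{a,M}
\leq\sum_{a\in\QQ/\ZZ}\ \sum_{\alpha\in E,\,|\alpha|\leq M}\dim_kk_{a-\lambda(\alpha)},
\]
and the inequality follows from (i) by filtering $R_{a,M}$ by leading monomials. The right hand side equals $\delta_S\cdot\#\{\alpha\in E\mid|\alpha|\leq M\}$. Letting $M\to\infty$, we see that no $E_s$ is zero and that $\prod_sq_s\leq\delta_S$.
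\end{proof}

The use of the operators $\partial_\beta$ follows the classical proof that translation-invariant algebras of polynomials on a vector group are generated by additive polynomials (compare \cite{Hironaka}).

\subsection{Proof of Proposition \ref{prop:coset}}

By Lemma \ref{lem:leading} there are $a_s\in\QQ$ and $g_s\in R_{a_s}$ with leading term $\xi_s^{q_s}$. Part (i) of that lemma allows us to make the leading coefficient $1$, and then $a_s$ may be taken to be the value of $\lambda$ on the leading exponent. Let $g\in R_a$ have leading term $c\,\xi^\alpha$. Then $c\prod_sg_s^{\alpha_s/q_s}$ lies in $R_a$ and has the same leading term, and the factors which occur satisfy $q_s\hgt(\xi_s)\leq\hgt(g)$. Subtracting and using induction on the leading monomial proves (i).

For (ii), choose $f_s\in K[U]$ such that $\tilde g_s:=\pi^{-a_s}f_s^*$ reduces to $g_s$. We may replace $f_s$ by $f_s+\epsilon u_s-c_s$, for $\epsilon,c_s\in K$ of large valuation. For all but finitely many $\epsilon$ the Jacobian determinant of $(f_s+\epsilon u_s)_s$ is a nonzero polynomial. The critical values of this map then lie in a hypersurface, and we choose $(c_s)$ outside of it. So we may assume that the scheme $V(f_s)_s\subset U$ is \'etale over $K$.

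Let $K'/K$ be a finite extension containing the entries of $u_0$ and $D$, with valuation ring $\OO'$. The $\tilde g_s$ have coefficients in $\OO'$. Let $B$ be the quotient of the $\pi$-adic completion of $\OO'[\xi]$ by the $\tilde g_s$. By \eqref{eq:length} and completeness, $B$ is a nonzero finite $\OO'$-algebra. The maximal ideals of the completion have height $N+1$, so $\dim B\geq1$ by Krull's theorem. Hence $B[1/\pi]\neq0$, and there is an $\OO'$-homomorphism $B\to\Ob$. This means that the $f_s$ have a common zero $u\in S$. The field $L:=K(u)$ is separable over $K$.

The \'etale $K'$-algebra $L\otimes_KK'$ is generated by the entries of $\xi=Duu_0^{-1}D^{-1}$. These are integral over $\OO'$, because all conjugates of $u$ lie in $S$. So they generate an $\OO'$-algebra which is free of rank $[L:K]$ and is a quotient of $\OO'[\xi]/(\tilde g_s)_s$. Now \eqref{eq:length} and Lemmas \ref{lem:leading} and \ref{lem:constants} give
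\[
[L:K]\leq\prod_sq_s\leq\delta_S\leq[L:K].
\]
Thus equality holds throughout. By Lemma \ref{lem:constants}, the residue field of $L$ is $k_0$, which is purely inseparable over $k$. \qed

\section{Bounding the degree}\label{sec:bound}

\subsection{An extremal minimizer}

Let $X=V_+(F)$ be semistable. By Lemma \ref{lem:polyhedral} (ii), we can choose $c\in\QQ$ so large that the set
\[
C:=\Big\{\nu=\nu_{u,w}\ \Big|\ \sum_jw_j=0,\ \ \nu(F)\geq-\mst,\ \ \nu(x_j)\geq-c\text{ for all $j$}\Big\}
\]
is nonempty. On $C$ the function $\phi_X$ is equal to $\mst$. We put $\mathcal G:=\{F,x_0,\ldots,x_n\}$ and write the inequalities as $\nu(G)\geq t_G$, for $G\in\mathcal G$.

Since $w_j\geq\nu_{u,w}(x_j)$, the vectors $w$ which occur in $C$ form a bounded set. It is polyhedral by Lemma \ref{lem:polyhedral} (i). We fix $\nu_{u_0,w}\in C$ for which
\[
\psi(w):=\sum_{j=0}^{n}(w_0+\ldots+w_j)
\]
is maximal.

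\begin{lemma}\label{lem:extremal}
For this $w$, the set $S:=\{u\in U(\Kb)\mid\nu_{u,w}\in C\}$ is the single coset $U_wu_0$. It is stable under $\Aut(\Kb/K)$.
\end{lemma}

\begin{proof}
The second claim follows from \eqref{eq:nuG}. For the first we have to show that any two valuations $\nu,\nu'\in C$ with this vector $w$ are equal. Choose a common orthogonal basis $z$. Let $\mu$ be the valuation with orthogonal basis $z$ whose weights are the averages of those of $\nu$ and $\nu'$. On all symmetric and exterior powers we have $\mu\geq(\nu+\nu')/2$, with equality on multiples of monomials in $z$. Hence $\mu\in C$.

Put $X_j:=x_0\wedge\cdots\wedge x_j$. By \eqref{eq:wedge} we have $\mu(X_j)\geq\nu(X_j)=\nu'(X_j)$. The maximality of $\psi(w)$ forces equality for all $j$.

Scale $z$ to be orthonormal for $\mu$, and compare it with an orthonormal basis of $\mu$ adapted to the standard flag. The transition matrix lies in $\GL_{n+1}(\Ob)$. After reordering $z$, all its leading principal minors are units. This says that the term $c_jZ_j$ in the expansion of $X_j$, where $Z_j:=z_0\wedge\cdots\wedge z_j$, satisfies $\mu(c_jZ_j)=\mu(X_j)$. The numbers $\nu(c_jZ_j)$ and $\nu'(c_jZ_j)$ are both at least $\mu(X_j)$, and their average is $\mu(X_j)$. So $\nu(Z_j)=\nu'(Z_j)$ for all $j$. Hence $\nu$ and $\nu'$ have the same weights.
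\end{proof}

For $G\in\mathcal G$ we set $G^\circ(z):=\pi^{-t_G}G(zD_wu_0)\in\Ob[z]$. Let $\bar G\in\kb[z]$ be its reduction, which may be zero. Writing $u=D_w^{-1}\xi D_wu_0$, we can restate Lemma \ref{lem:extremal} as follows. For $\xi\in U(\Kb)$,
\begin{equation}\label{eq:rigid}
G^\circ(z\xi)\in\Ob[z]\ \text{ for all $G\in\mathcal G$}\quad\Longleftrightarrow\quad\xi\in U(\Ob).
\end{equation}
Let $\Sigma\subset U_{\kb}$ be the subgroup scheme defined by $\bar G(z\xi)=\bar G(z)$ for all $G\in\mathcal G$.

\begin{lemma}\label{lem:finite}
The group scheme $\Sigma$ is finite, of order $|\Sigma|\leq d^N$.
\end{lemma}

\begin{proof}
If $\dim\Sigma>0$, then $\Sigma$ contains a copy of the additive group. This gives a nonconstant matrix $\bar\gamma(\tau)\in U(\kb[\tau])$ which fixes all $\bar G$. Lift it to $\gamma(\tau)\in U(\Ob[\tau])$ without raising the degree of any entry. The polynomials $G^\circ(z\gamma(\tau))-G^\circ(z)$ in $z$ and $\tau$ have coefficients in $\mb$. So they stay integral if we substitute for $\tau$ an element of negative valuation sufficiently close to $0$. A nonconstant entry of $\gamma$ has a unit as leading coefficient, and therefore becomes non-integral. This contradicts \eqref{eq:rigid}.

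So $\Sigma$ is a finite subscheme of affine $N$-space, defined by equations of degree at most $d$. Then $N$ general linear combinations of these equations define a finite scheme containing $\Sigma$. Its length is at most $d^N$, by B\'ezout's theorem (\cite[\S 12.3]{Fulton}).
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}\label{subsec:proof_upper}

We apply Proposition \ref{prop:coset} to $S$. We obtain an extension $L/K$ of degree $\prod_sq_s$ and a point $u\in S\cap U(L)$. Since $\nu_{u,w}\in C$, the field $L$ is sufficient. It remains to prove the two bounds.

The coefficient of $z^I$ in $G^\circ(z\xi)$ is $\pi^{\gen{I,w}-t_G}a_{G,I}^*(\xi)$. So its reduction $b_{G,I}\in\kb[\xi]$ lies in $R_{t_G-\gen{I,w}}$. It has degree at most $d$, and hence height at most $nd$. The ideal of $\Sigma$ is generated by the polynomials $b_{G,I}-b_{G,I}(1)$, where $1\in U$ is the identity. By Proposition \ref{prop:coset} (i), this ideal is contained in the ideal generated by
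\[
g_s-g_s(1),\qquad\text{for those $s$ with }q_s\hgt(\xi_s)\leq nd.
\]
Fewer than $N$ of these equations would define a scheme of positive dimension inside $\Sigma$. By Lemma \ref{lem:finite}, all $s$ must occur, that is, $q_{ij}\leq nd/(j-i)$. Moreover, \eqref{eq:length} gives
\begin{equation}\label{eq:sigma}
[L:K]=\prod_sq_s\leq|\Sigma|\leq d^N.
\end{equation}
This proves the theorem. \qed

\subsection{Passing to a vertex}\label{subsec:vertex}

We prove the first statement of Corollary \ref{cor:models}. With $L$ and $u$ as above, consider the linear program
\[
\text{minimize }\ \sum_jw'_j\quad\text{subject to}\quad\gen{I,w'}\geq-v(a_{F,I}(u))\ \text{ for all $I$.}
\]
By \eqref{eq:nuG}, a translate of $w$ by a constant vector is an optimal solution, and every rational optimal solution $w'$ has $\phi_X(\nu_{u,w'})=\mst$. A minimal face of the polyhedron of optimal solutions is an affine subspace, defined by turning a linearly independent set of constraints into equations. We add equations of the form $dw_j'=0$ until the solution $w'$ is unique. In this way we find linearly independent exponents $I_0,\ldots,I_n$ of degree $d$ with $\gen{I_l,w'}\in v(L^\times)$ for all $l$.

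Delete the zeroth coordinate from the vectors $I_l-I_0$, $1\leq l\leq n$. We get an integral $n\times n$-matrix which maps $(w'_j-w'_0)_{j\geq1}$ into $v(L^\times)^n$. The absolute value $e$ of its determinant is $n!$ times the volume of a simplex inside $\{y\in\RR^n_{\geq0}\mid\sum y_j\leq d\}$. So $1\leq e\leq d^n$, and $e(w'_j-w'_0)\in v(L^\times)$. Let $L'/L$ be a separable, totally ramified extension of degree $e$. Then $[\nu_{u,w'}]$ is a vertex of $\B_{L'}$, and $[L':K]\leq d^{N+n}$. The corresponding model is semistable by Lemma \ref{lem:reduction}. \qed

\section{Large residue characteristic}\label{sec:large}

In this section we prove the implication (c)$\Rightarrow$(a) of Theorem \ref{thm:threshold}. The case $p=0$ is contained in Theorem \ref{thm:upper}. So we assume
\[
p>d,\qquad nd\leq2p-2.
\]
Since $d\geq3$, we also have $n<p$.

\subsection{A Lefschetz property}

The following lemma is a form of the weak Lefschetz property for monomial complete intersections, see \cite{Cook} and \cite{LN}. We include the short argument, which goes back to \cite{RRR}.

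\begin{lemma}\label{lem:lefschetz}
Let $A=\kb[y_1,\ldots,y_e]/(y_i^{n_i+1})_i$, where $n_i<p$ and $s:=\sum n_i\leq2p-2$. Let $\ell:=y_1+\ldots+y_e$. If $0\neq G\in A$ is homogeneous of degree $j$ and $\ell G=0$, then $j\geq s/2$.
\end{lemma}

\begin{proof}
Represent $G$ by a homogeneous polynomial of degree at most $n_i$ in $y_i$, and let $y^\alpha$ be one of its monomials. For $\gamma\leq\alpha$, the partial derivative $\partial^\gamma G$ satisfies
\[
\ell^{|\gamma|+1}\,\partial^\gamma G\in\big(y_i^{n_i+1-\gamma_i}\big)_i.
\]
This follows by induction on $\gamma$: differentiate once and multiply by $\ell$. As $\partial^\alpha G$ is a nonzero constant, $\ell^{j+1}$ lies in the ideal $(y_i^{n_i+1-\alpha_i})_i$.

Suppose that $j<s/2$. Then $j+1<p$, so every monomial of degree $j+1$ occurs in $\ell^{j+1}$. Also $j+1\leq s-j=\sum(n_i-\alpha_i)$, so one of these monomials lies outside the ideal. This is a contradiction.
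\end{proof}

\subsection{Saturation}

For a strictly upper triangular matrix $Y$ over $\kb$ we have $Y^p=0$, and we set $\exp(Y):=\sum_{j<p}Y^j/j!$. Every element of $U(\kb)$ is of this form.

\begin{lemma}\label{lem:saturation}
Let $G\in\kb[z_0,\ldots,z_n]$ be a form of degree $e\leq d$. If $G$ is fixed by $\exp(Y)$, or is annihilated by $Y\in\operatorname{Lie}U$, then it is fixed by $\exp(\tau Y)$ for all $\tau\in\kb$.
\end{lemma}

\begin{proof}
Since $e<p$, the forms of degree $e$ embed equivariantly into the $e$th tensor power of the space of linear forms. Decompose the space of linear forms into Jordan blocks for $Y$. The tensor power becomes a direct sum of algebras $A$ as in Lemma \ref{lem:lefschetz}, with $n_i\leq n$ and $s\leq nd$. On $A$, the element $Y$ acts as multiplication by $\ell$, and $\exp(\tau Y)$ as multiplication by
\[
\prod_i\exp(\tau y_i)=\sum_{j<p}\frac{\tau^j\ell^j}{j!}+(\text{terms of degree}\geq p).
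\]
We may assume that $0\neq G\in A$. Under either hypothesis, $\ell$ annihilates the lowest homogeneous component of $G$. By Lemma \ref{lem:lefschetz}, all components of $G$ have degree at least $s/2$. Since $s/2+p>s$, the terms of degree $\geq p$ annihilate $G$. Hence $\exp(\tau Y)G-G$ is the product of $\tau\ell G$ with a unit of $A$. Either hypothesis now gives $\ell G=0$, and the lemma follows.
\end{proof}

Let $X$ be semistable, and let $\Sigma$ be the finite group scheme of Lemma \ref{lem:finite}. Suppose that $\Sigma$ is nontrivial. Then there is $Y\neq0$ with $\exp(Y)\in\Sigma(\kb)$ or $Y\in\operatorname{Lie}\Sigma$. By Lemma \ref{lem:saturation}, $\Sigma(\kb)$ contains the infinitely many elements $\exp(\tau Y)$, which is absurd. So $|\Sigma|=1$, and \eqref{eq:sigma} gives $L=K$. This proves (c)$\Rightarrow$(a).

\section{Examples}\label{sec:examples}

We now construct the hypersurfaces which show that our bounds are sharp. Throughout, $K$ is an arbitrary complete discretely valued field with $p>0$. The smooth forms are dense among all forms over $K$ for the valuation topology, and a small change of $F$ does not affect its reduction at a given valuation. So whenever we have found a form over $K$ with prescribed reduction, we may take it to be smooth.

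\subsection{Hypersurfaces for which $K$ is not sufficient}

The implication (a)$\Rightarrow$(b) of Theorem \ref{thm:threshold} holds because smooth hypersurfaces are semistable. Here we prove (b)$\Rightarrow$(c).

Let us call a form $\bar F\in\FF_p[z_0,\ldots,z_r]$ of degree $d$, together with $w\in\QQ^{r+1}$, an \emph{obstruction} if the following conditions hold.
\begin{enumerate}[(O1)]
\item The $w_j$ are distinct modulo $\ZZ$, and $\gen{I,w}\in\ZZ$ for all $I\in\supp\bar F$.
\item The vector $(1,\ldots,1)$ is a nonnegative linear combination of elements of $\supp\bar F$.
\item The form $\bar F$ is unstable.
\end{enumerate}

\begin{lemma}\label{lem:obstruction}
If there is an obstruction with $r=n$, then Statement (b) of Theorem \ref{thm:threshold} fails.
\end{lemma}

\begin{proof}
Lift the nonzero coefficients of $\bar F$ to integers $c_I$ and put $F:=\sum_Ic_I\pi^{-\gen{I,w}}x^I$. By (O1) this form is defined over $K$. Its reduction at $\nu:=\nu_{1,w}$ is $\bar F$, and after a small change it is smooth. By (O3) and Lemma \ref{lem:reduction} we have $\phi_X(\nu)>\mst$. It is therefore enough to show that $[\nu]$ minimizes $\phi_X$ on $\B_K$.

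Let $[\nu']\in\B_K$, and let $x'$ be a common orthogonal $K$-basis of $\nu$ and $\nu'$. The values of $\nu$ on nonzero linear forms over $K$ make up the $n+1$ distinct classes $w_j+\ZZ$. So after permuting and scaling we have $\nu(x'_j)=w_j$. In the expansion of $x'_j$ in the basis $x$, only the term with $x_j$ can have the value $w_j$. Scaling once more, we get $\nu(x'_j-x_j)>w_j$. Hence the reduction of $F$ in the basis $(\pi^{-w_j}x'_j)_j$ is again $\bar F$. Now \eqref{eq:slope} and (O2) show that $\phi_X(\nu')\geq\phi_X(\nu)$.
\end{proof}

Assume that (c) fails. We first construct an obstruction with some $r\leq n$, and then add variables.

\medskip\noindent
\emph{Case 1: $p\leq d$.} Let $b$ be the largest multiple of $p$ with $b\leq d$. Then $b>d/2$. We take $r=1$ and
\[
\bar F=z_0^{d-b}(z_0+z_1)^b,\qquad w=(0,1/p).
\]
All exponents of $z_1$ are divisible by $p$, which gives (O1). The monomials $z_0^d$ and $z_0^{d-b}z_1^b$ give (O2), and the zero of multiplicity $b$ gives (O3).

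\medskip\noindent
\emph{Case 2: $p>d$ and $nd\geq2p-1$.} Let $r:=\min(n,p-1)$. Then $rd\geq2p-1$, and so $r\geq3$. Put $h:=\lfloor(r+1)/2\rfloor$. Let $A$ be the set $\{\pm1,\ldots,\pm h\}$, together with $0$ if $r$ is even. It has $r+1$ elements, which are distinct modulo $p$. We index the variables by $A$ and set
\[
\bar F=\sum_{\substack{(a_1,\ldots,a_d)\in A^d\\ a_1+\ldots+a_d\equiv0\ (p)}}z_{a_1}\cdots z_{a_d},\qquad w_a=a/p.
\]
Since $d<p$, every monomial in this sum has a nonzero coefficient. Condition (O1) is clear.

For (O3), we work in $\FF_p[T]/(T^p-1)$, where $(T-1)^p=0$. The form $\bar F$ is the coefficient of $T^0$ in $(\sum_az_aT^a)^d$. We have $T^a=\sum_{j<p}\binom aj(T-1)^j$, and the matrix $\big(\binom aj\big)_{a\in A,\,0\leq j\leq r}$ is invertible modulo $p$, by Vandermonde's formula. So the span of the $T^a$ has a basis $b_0,\ldots,b_r$ with $b_j$ divisible by $(T-1)^j$. Define new coordinates by $\sum z_aT^a=\sum y_jb_j$. Then every monomial $y^I$ of $\bar F$ satisfies $\sum_jjI_j\leq p-1<rd/2$. It therefore has positive weight for the weights $r/2-j$, whose sum is zero. So $\bar F$ is unstable.

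For (O2), note that the support is symmetric under $a\mapsto-a$, and that it contains $z_0^d$ if $0\in A$. So it is enough to find a nonnegative combination of $d$-tuples from $A\setminus\{0\}$, each with sum $0$ modulo $p$, in which the absolute values $1,\ldots,h$ occur with the same positive total weight. The pairs $(j,-j)$ do this for $d=2$. Appending these pairs, we pass from $d$ to $d+2$. For odd $d$ we start as follows.
\begin{itemize}
\item If $h\geq3$, take the triples $(a,b,-a-b)$ with $a,b\geq1$ and $a+b\leq h$, with weight $a+b-2$. The absolute value $j$ has total weight
\[
(j-1)(j-2)+2\sum_{c=j+1}^h(c-2)=(h-1)(h-2).
\]
\item If $h=2$ and $d\geq5$, take $(1,1,2,-2,-2)$ with weight $3$ and $(1,1,1,-1,-2)$ with weight $1$.
\item If $h=2$ and $d=3$, then $2p-1\leq12$, so $p=5$. Take $(1,1,-2)$ and $(2,2,1)$.
\end{itemize}

\noindent
\emph{Adding variables.} In both cases, if $l:=n-r>0$, we add to $\bar F$ the form
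\[
y_1^d+y_1y_2^{d-1}+\ldots+y_{l-1}y_l^{d-1}
\]
in $l$ new variables, and we give $y_j$ the weight $\epsilon_j:=-\frac1d(1-d)^{1-j}$. The new monomials have integral weight. The $\epsilon_j$ are distinct, nonzero and lie in $[-1/d,1/d)$. In Case 1 they differ modulo $\ZZ$ from $0$ and from $1/p\in[1/d,1/2]$. In Case 2 they differ from all $a/p$, because their denominators are prime to $p$. So (O1) holds.

For (O2), give the $j$th new monomial the coefficient $c_j$, where $c_{l+1}=0$, $c_j=(1-c_{j+1})/(d-1)$ for $j\geq2$, and $c_1=(1-c_2)/d$. For (O3), start from destabilizing weights for $\bar F$. Give all new variables a small weight $\epsilon>0$, and subtract $l\epsilon/(r+1)$ from the old weights. All monomials then have positive weight.

We have found an obstruction with $r=n$. By Lemma \ref{lem:obstruction}, the proof of Theorem \ref{thm:threshold} is complete. \qed

\subsection{Hypersurfaces with Hermitian reduction}\label{subsec:hermitian}

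Let $a_1,\ldots,a_n$ be distinct positive integers prime to $p$, and let $q=p^f$ satisfy
\begin{equation}\label{eq:qlarge}
q\geq2n\max_ia_i+2.
\end{equation}
Put $e_0:=0$ and $e_i:=a_1+\ldots+a_i$. We consider the form
\[
G:=\sum_{i=0}^n\pi^{e_i}(x_i+x_{i-1})\,x_{n-i}^q\in K[x],\qquad x_{-1}:=0.
\]
We will show that it reduces to the Hermitian form $H(z):=\sum_iz_iz_{n-i}^q$, and that wild inertia acts on the reduction through a full Sylow $p$-subgroup of the unitary group.

\begin{lemma}\label{lem:Hstable}
Let $m\geq1$ and $r\geq0$ satisfy $n(m+r)<mq$. Then $H^mz_0^r\in\kb[z]$ is stable. In particular, $H$ is stable.
\end{lemma}

\begin{proof}
In any basis $y$ we have $H=\sum c_{ij}y_iy_j^q$ with an invertible matrix $(c_{ij})$. Consider weights of sum zero whose minimum $-\mu<0$ is attained at $y_j$. All weights are at most $n\mu$. Some $c_{ij}$ is nonzero, so $H$ has a monomial of weight at most $(n-q)\mu$. The least weight of a monomial is additive in products. So $H^mz_0^r$ has a monomial of weight at most $(m(n-q)+rn)\mu<0$.
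\end{proof}

We set
\[
w_i:=\frac{e_i-qe_{n-i}}{q^2-1},\qquad
\epsilon_i:=w_i-w_{i-1}=\frac{a_i+qa_{n+1-i}}{q^2-1},\qquad\kappa:=\max_i\epsilon_i.
\]
The $\epsilon_i$ are positive and distinct, and they are units of $\ZZ_{(p)}$. We have $\kappa\leq\max_ia_i/(q-1)$, so \eqref{eq:qlarge} gives
\begin{equation}\label{eq:kappa}
2n\kappa\,\frac{q+1}{q}<1\leq v(p).
\end{equation}
Define the basis $t$ by $x=tD_w$. Since $w_i+qw_{n-i}=-e_i$, we have
\[
G=\sum_i(t\gamma)_i\,t_{n-i}^q,
\]
where $\gamma\in U(\Kb)$ has the entries $\gamma_{i-1,i}=\pi^{-\epsilon_i}$ and no other nonzero entries above the diagonal. For $g\in U$, define $g^\dagger\in U$ by $(g^\dagger)_{ij}:=g_{n-j,n-i}^q$.

\begin{lemma}\label{lem:Hreduction}
There is $g\in U(\Kb)$ with $gg^\dagger=\gamma$ and $v(g_{ij})\geq-(j-i)\kappa/q$. In the basis $z:=tg$ we have $G\equiv H(z)$ modulo $\mb$.
\end{lemma}

\begin{proof}
We find the entries of $g$ by induction on $l=j-i$. The unknowns $Y=g_{ij}$ and $Y'=g_{n-j,n-i}$, which may be the same entry, have to satisfy
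\[
Y+(Y')^q=c,\qquad Y'+Y^q=c'.
\]
Here $c,c'$ are already known and have valuation at least $-l\kappa$. This system has a solution in $\Kb$. If $\min(v(Y),v(Y'))$ is negative, then $q$ times this minimum equals $v(c)$ or $v(c')$. This proves the first claim.

All entries of $g$ and $g^{-1}$ have valuation at least $-n\kappa/q$. In characteristic $p$ we have the identity $H(tg)=\sum_i(tgg^\dagger)_i\,t_{n-i}^q$. So in general $H(tg)-G$ is $p$ times an integral polynomial of degree $q+1$ in $t$ and of degree at most $q+1$ in the entries of $g$. After the substitution $t=zg^{-1}$ its coefficients lie in $\mb$, by \eqref{eq:kappa}.
\end{proof}

Let $\nu$ be the valuation with orthonormal basis $z$. Thus $\nu=\nu_{u,w}$ with $u=D_w^{-1}g^{-1}D_w$.

\begin{proposition}\label{prop:hermitian}
If $[\nu]\in\B_L$, then $q^N$ divides $[L:K]$.
\end{proposition}

\begin{proof}
Let $K^t$ be the maximal tamely ramified extension of $K$. Its value group is $\ZZ_{(p)}$, and it contains all $\pi^{w_i}$. The group $W:=\Aut(\Kb/K^t)$ acts trivially on $\kb$. Let
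\[
P:=\{h\in U(\kb)\mid hh^\dagger=1\}
\]
be the stabilizer of $H$ in $U(\kb)$.

\emph{Step 1: a homomorphism $W\to P$.} Let $\sigma\in W$. The form $G$ also reduces to $H$ in the basis $t\sigma(g)$. By Lemmas \ref{lem:reduction} and \ref{lem:Hstable}, this basis defines the same point as $z$, and by \eqref{eq:wedge} the same valuation. So $g^{-1}\sigma(g)\in U(\Ob)$, and its reduction $\rho(\sigma)$ lies in $P$. The map $\rho:W\to P$ is a homomorphism.

\emph{Step 2: generators of $P$.} The group $P$ is the set of fixed points of the Frobenius endomorphism $h\mapsto(h^\dagger)^{-1}$ of $U$. This endomorphism preserves the subgroups $U^l$ given by $h_{ij}=0$ for $0<j-i<l$. It acts on the vector space $U^l/U^{l+1}$ by a $q$-semilinear bijection, whose fixed points $Q_l$ are an $\FF_q$-form of that space. By Lang's theorem, $P\cap U^l\to Q_l$ is surjective. In particular, $|P|=q^N$.

The commutator induces a bilinear map $U^1/U^2\times U^l/U^{l+1}\to U^{l+1}/U^{l+2}$ whose image spans the target. So the image of $Q_1\times Q_l$ spans $Q_{l+1}$ over $\FF_q$. Being stable under scalars, it generates $Q_{l+1}$ as a group. It follows that a subgroup of $P$ which surjects onto
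\[
Q_1=\{c\in\bar\FF_p^{\,n}\mid c_i+c_{n+1-i}^q=0\text{ for all $i$}\}
\]
is equal to $P$.

\emph{Step 3: $\rho$ is surjective.} Write $g_i:=g_{i-1,i}$, so that $g_i+g_{n+1-i}^q=\pi^{-\epsilon_i}$. The image $\rho_1(\sigma)$ of $\rho(\sigma)$ in $Q_1$ is the reduction of $(\sigma g_i-g_i)_i$. For $c,c'\in Q_1$ put
\[
(c,c'):=\sum_{i=1}^n\sum_{j=0}^{f-1}(c_ic_i')^{p^j}.
\]
This is a biadditive pairing, and the equations of $Q_1$ show that it takes values in $\FF_p$. We claim that for every $c\neq0$ there is $\sigma\in W$ with $(c,\rho_1(\sigma))=1$. Granting this, $Q_1$ injects into the dual of $\rho_1(W)$. So $\rho_1$ is surjective, and so is $\rho$, by Step 2.

Let $\tilde c_i\in K^t$ be the Teichm\"uller lift of $c_i$, and put
\[
\theta:=\sum_{i=1}^n\sum_{j=0}^{f-1}(\tilde c_ig_i)^{p^j},\qquad
\beta:=-\sum_{i=1}^n\tilde c_i\,\pi^{-\epsilon_i}\in K^t.
\]
By \eqref{eq:kappa}, $p$ times any integral polynomial of degree at most $q$ in the $g_i$ lies in $\mb$. Also, $\tilde c_{n+1-i}^{\,q}\equiv-\tilde c_i$ modulo $p$. Hence, modulo $\mb$,
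\[
\theta^p-\theta\equiv\sum_i\big(\tilde c_i^{\,q}g_i^q-\tilde c_ig_i\big)\equiv\beta,
\qquad\sigma\theta-\theta\equiv(c,\rho_1(\sigma)).
\]
As the $\epsilon_i$ are distinct, $v(\beta)=-\epsilon_i$ for some $i$. So the roots of $Z^p-Z-\beta$ have valuation $-\epsilon_i/p\notin\ZZ_{(p)}$, and this polynomial is irreducible over $K^t$. The substitution $Z=\theta+Y$ turns it into an integral polynomial with reduction $Y^p-Y$. So it has roots $\theta_0\equiv\theta$ and $\theta_1\equiv\theta+1$. An element $\sigma\in W$ with $\sigma\theta_0=\theta_1$ satisfies $\sigma\theta-\theta\equiv1$. This proves the claim.

\emph{Step 4: conclusion.} Suppose that $[\nu]\in\B_L$. By \S\ref{subsec:triangular} there is $\xi\in U(\Ob)$ such that $\xi g^{-1}$ is defined over $LK^t$. If $\sigma\in W$ fixes $L$, then $g^{-1}\sigma(g)=\xi^{-1}\sigma(\xi)$, and so $\rho(\sigma)=1$. Therefore $|P|=q^N$ divides the separable degree of $LK^t/K^t$. This degree divides $[L:K]$, because $K^t/K$ is Galois.
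\end{proof}

\subsection{Proof of Theorem \ref{thm:lower} and of Corollary \ref{cor:models}}

Let $a_1,\ldots,a_n$ be the first $n$ positive integers prime to $p$. They are at most $2n-1$, so \eqref{eq:qlarge} holds for $q\geq4n^2$.

For (i), write $d=m(q+1)+r$. The hypothesis says that $r\geq0$ and $n(m+r)<mq$. The form $G^mx_0^r$ has reduction $H^mz_0^r$ at $\nu$. Let $X$ be defined by a smooth form over $K$ with the same reduction. By Lemmas \ref{lem:Hstable} and \ref{lem:reduction}, $[\nu]$ is the only point where $\phi_X$ takes the value $\mst$. So (i) follows from Proposition \ref{prop:hermitian}.

The hypothesis of (i) holds with $m=1$ if $q<d<(1+\frac1n)q$. It also holds for every $d\geq(n+1)(q+1)$, with $m=\lfloor d/(q+1)\rfloor$. Indeed, $r\leq q$ and $(m-n)(q-n)\geq q-n>n^2$, which gives $n(m+q)<mq$. So $\Delta_K(n,d)\geq q^N$ in both ranges of (ii). For the opposite inequality we use Theorem \ref{thm:upper}. In the first range, $[L:K]$ is a power of $p$ and at most $d^N<pq^N$. In the second range, each $q_{ij}$ is a power of $p$ and at most $nd<pq$. This proves (ii).

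The degrees $d=q+1$ and Theorem \ref{thm:upper} give the upper limit in (iii). For large $d$, let $q$ be the largest power of $p$ with $(n+1)(q+1)\leq d$. Then $\Delta_K(n,d)\geq q^N$ and $d<(n+1)(pq+1)$. So the lower limit is at least $((n+1)p)^{-N}$. This proves Theorem \ref{thm:lower}.

It remains to prove the second statement of Corollary \ref{cor:models}. Let $d=q+1$ with $q$ large, and let $X$ be a smooth hypersurface over $K$ with reduction $H$ at $\nu$. If $X$ has a semistable model over $L$, then $[\nu]$ is a vertex of $\B_L$. So $\epsilon_1\in v(L^\times)$, and $[L:K]$ is divisible both by $q^N$ and by the denominator of $\epsilon_1$, which is prime to $p$.

For $n=1$ we take $a_1=1$. Then $\epsilon_1=1/(q-1)$, and
\[
[L:K]\geq q(q-1)=(d-1)(d-2).
\]
For $n=2$ we take $(a_1,a_2)=(\frac{p-1}2,\frac{p+1}2)$ if $p$ is odd, and $(a_1,a_2)=(1,3)$ if $p=2$. Then $a_1+a_2$ is prime to $q-1$, and $a_1-a_2$ is prime to $q+1$. Hence $\epsilon_1=(a_1+qa_2)/(q^2-1)$ is in lowest terms, and
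\[
[L:K]\geq q^3(q^2-1)=d(d-1)^3(d-2).
\]
These lower bounds are asymptotic to $d^2$ and $d^5$, respectively. \qed

\end{document}
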